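\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sublem}[thm]{Sublemma}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Scal}{\mathcal{S}}

\title{Embedding simply connected \\ 2-complexes in 3-space\\
\Large A short proof of the refined Kuratowski-type characterisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carmesin characterised the simply connected 2-dimensional simplicial complexes
that embed in 3-space by excluding space minors from their stretchings. We give
a short proof of his theorem. It rests on a single extremal choice and does not
pass through the locally 3-connected case.

The proof also shows that, apart from the torus crossing obstructions, only the
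cones over $K_5$ and $K_{3,3}$ need to be excluded.
\end{abstract}

\section{Introduction}

In \cite{I}, Carmesin introduced space minors and found a finite list $\Zcal$
of them that decides which simply connected, locally 3-connected 2-dimensional
simplicial complexes embed in 3-space. In \cite{V} he removed the assumption of
local 3-connectedness; see also the combined version \cite{all}. Our aim is to
give a simpler proof of this general theorem.

Its statement has two further ingredients, which we define below. The first is
the family $\Tcal$ of torus crossing obstructions. In these, two strips wind
around a common cycle a different number of times, as happens when a disc is
glued to the central cycle of a M\"obius strip. The second is a set of five
local operations, called stretching.

\begin{thm}[Carmesin \cite{V}]\label{main}
For every simply connected simplicial complex $C$, these two statements are
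equivalent:
\begin{itemize}
\item $C$ embeds topologically in 3-space;
\item no stretching of $C$ has a space minor in $\Zcal\cup\Tcal$.
\end{itemize}
\end{thm}

As in \cite{V}, the topology is dealt with by quoting \cite{II}: a simply
connected simplicial complex embeds in 3-space exactly when it has a planar
rotation system. What remains is a combinatorial statement, which we prove in
the following sharper form.

\begin{thm}\label{sharp}
Every simplicial complex without a planar rotation system has a stretching that
contains, as a subcomplex, a torus crossing obstruction or the cone over a
subdivision of $K_5$ or $K_{3,3}$.
\end{thm}

The proof has two steps. First we treat `reduced' complexes, whose link graphs
are parallel graphs or certain graphs of maximum degree at most three. Then we
take a stretching whose edge degrees are as small as possible, and show that it
can be chosen reduced unless we meet a non-planar link graph.

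This saves work in three places. The proof in \cite{V} extends, and depends on,
the proof of the main theorem of \cite{I}, with its classification of marked
graphs. We need neither that theorem nor its later version in \cite{all}, since
at edges of degree three a parity obstruction is just another torus crossing
obstruction. Secondly, one extremal choice replaces the nested inductions of
\cite{V}, and we contract a single edge where \cite{V} contracts a system of
paths. Thirdly, a look at the regions around one vertex (Lemma~\ref{regions})
replaces Whitney's theorems on the uniqueness of plane embeddings.

Several of the ideas are borrowed. The plan of stretching to a normal form, the
contraction of edges at cutvertices and the comparison of winding numbers come
from \cite{V}. The parity argument with red edges comes from \cite{I}, and its
connection with M\"obius strips from \cite{all}. Fulek and T\'oth \cite{FT}
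developed Carmesin's ideas into an algorithm for a more general problem. It
stops at subcubic and `toroidal' instances, on which our reduced complexes are
modelled. Bl\"asius, Fink and Rutter \cite{BFR} gave a simpler algorithm, and
Lemma~\ref{contract} follows their treatment of cuts. Both algorithms use
decompositions into 3-connected components and operations of their own, so they
do not directly yield Theorem~\ref{main}.

Reduced complexes are the subject of Section~\ref{sec:reduced}, and stretching
is that of Section~\ref{sec:stretch}. Section~\ref{sec:degrees} contains the
extremal argument and the proofs of both theorems. From \cite{V} we take only
definitions; what we quote from \cite{I,II} is stated in
Section~\ref{sec:proofs}. Standard facts about graphs can be found in
\cite{Diestel}.

\section{A Kuratowski theorem for reduced simplicial complexes}
\label{sec:reduced}

In this section we describe torus crossing obstructions by means of
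permutations, and determine which reduced complexes have planar rotation
systems.

A \emph{2-complex} is a finite graph with a set of closed trails, its
\emph{faces}, such that every vertex and edge lies in a face. All our
simplicial complexes are of this kind. The \emph{degree} of an edge is the
number of its faces. The \emph{link graph} $L(v)$ has a vertex for each end of
an edge at $v$, and an edge for each passage of a face through $v$; we name
them after these edges and faces. Link graphs of simplicial complexes are
simple. A \emph{node} is a vertex of a link graph of degree at least three.
The faces of a plane graph will be called \emph{regions}.

A \emph{rotation system} of a graph gives each vertex a \emph{rotator}, that
is, a cyclic orientation of its edges. It is \emph{planar} if it comes from a
drawing in the oriented sphere. A \emph{planar rotation system} of a 2-complex
consists of planar rotation systems of all link graphs such that, for every
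edge, the rotators at its two ends are reverse to each other. This condition
holds automatically at edges of degree at most two.

A \emph{parallel graph} is a union of internally disjoint paths between two
vertices $a$ and $b$. The paths define a bijection from the edges at $a$ to the
edges at $b$, and we have the following standard fact.
\begin{itemize}
\item[$(*)$] A rotation system of a parallel graph is planar if and only if
this bijection takes the rotator at $a$ to the reverse of the rotator at $b$.
\end{itemize}

Let $o=e_1v_1e_2v_2\dots e_rv_r$ be a cycle in a simplicial complex, all of
whose edges $e_i$ have the same degree $k$. A \emph{linkage} along $o$ consists
of $k$ internally disjoint $e_i$--$e_{i+1}$ paths in $L(v_i)$, for each $i$
modulo $r$. These paths define bijections from the faces at $e_i$ to the faces
at $e_{i+1}$. The composition of the bijections is a permutation of the faces
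at $e_1$, the \emph{monodromy}. We call $o$ \emph{twisted} if it has a linkage
whose monodromy has two orbits of different sizes. In that case $k\geq 3$.

The permutations that preserve the natural cyclic orientation of
$\mathbb{Z}_k$ are the shifts. All orbits of a shift have the same size, and
every divisor of $k$ occurs as this size. Hence:
\begin{itemize}
\item[$(**)$] A permutation preserves some cyclic orientation of its ground set
if and only if all its orbits have the same size.
\end{itemize}

\begin{lem}\label{twisted}
A simplicial complex with a twisted cycle has no planar rotation system.
\end{lem}

\begin{proof}
In a planar rotation system, by $(*)$, the $i$th bijection takes the rotator at
$e_i$ in $L(v_i)$ to the rotator at $e_{i+1}$ in $L(v_{i+1})$. So the monodromy
preserves a cyclic orientation, contrary to $(**)$.
\end{proof}

Next we recall the definition of $\Tcal$. A \emph{mega face} is a cyclic
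sequence of distinct faces $f_i$ in which $f_i$ and $f_{i+1}$ share an edge
$g_i$ of degree two, with $g_i\neq g_{i+1}$. Its \emph{boundary components} are
the components that remain of the 1-skeleton of these faces when the edges
$g_i$ are deleted. Suppose that one of them is a cycle $o$. The mega face is
\emph{locally monotone} at $o$ if the following holds: whenever $f_i$ contains
an edge $e$ of $o$, and $u$ is the common vertex of $e$ and $g_i$, the next
face with an edge in $o$ contains the other edge of $o$ at $u$. Its
\emph{winding number} is then the number of its faces at any one edge of $o$.
A \emph{torus crossing obstruction} is a simplicial complex whose faces are
partitioned into two mega faces that are locally monotone at a common boundary
cycle $o$, with different winding numbers. These complexes form the set
$\Tcal$.

\begin{lem}\label{torus}
Every torus crossing obstruction has a twisted cycle. Conversely, if a
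simplicial complex has a twisted cycle that has no chord and bounds no face,
then it has a subcomplex in $\Tcal$.
\end{lem}

\begin{proof}
In a mega face of a torus crossing obstruction, let $f_i$, $e$ and $u$ be as
above. Let $f_j$ be the next face with an edge in $o$, and let $e'$ be the
other edge of $o$ at $u$. For $i<l<j$, the edge of $f_l$ other than $g_{l-1}$
and $g_l$ is not in $o$. So it avoids $u$, as $o$ is a boundary component.
Hence $g_i,\dots,g_{j-1}$ all contain $u$. Thus $f_i,\dots,f_j$ form an
$e$--$e'$ path in $L(u)$ whose inner vertices have degree two, and $g_j$
contains the other end of $e'$. So each mega face runs around $o$ in one
direction, and these paths form a linkage. Its monodromy has two orbits, whose
sizes are the winding numbers.

Conversely, let $o$ be a twisted cycle that has no chord and bounds no face.
Then each face that meets $o$ does so in a single vertex or a single edge.
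A face of the first kind lies on at most one path of the linkage. A face of the
second kind ends one path, starts the next, and lies on no others. So the paths
belonging to an orbit concatenate to a cyclic sequence of distinct faces. Keep
these faces for two orbits of different sizes, and delete all others.

The link graphs on $o$ now consist of the retained paths. The inner vertices of
these paths have degree two, and they are precisely the remaining edges with
one end on $o$. So both sequences are mega faces with boundary component $o$.
They are locally monotone by construction, and their winding numbers are the
sizes of the two orbits.
\end{proof}

A simplicial complex is \emph{reduced} if each of its link graphs
\begin{itemize}
\item[(R1)] is a parallel graph; or
\item[(R2)] is 2-connected, has maximum degree three, and contains three
internally disjoint paths between any two nodes; or
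\item[(R3)] has maximum degree at most three and at most one node.
\end{itemize}

\begin{thm}\label{reducedcase}
A reduced simplicial complex has a planar rotation system unless it has a
non-planar link graph or a twisted cycle.
\end{thm}

\begin{proof}
Assume that it has neither. Choose a planar rotation system of each link graph.
Only edges of degree at least three impose conditions, so we may adjust our
choice separately on each component $K$ of the graph formed by these edges.

{\bf Case 1:} $K$ has an edge of degree $k\geq4$. The link graph at an end of
such an edge is parallel, so it has exactly one other node, again of degree
$k$. Hence $K$ is a cycle $e_1v_1\dots e_rv_r$ whose link graphs form a
linkage. By $(**)$, the monodromy preserves a cyclic orientation of the faces
at $e_1$. Transport it along the linkage to each $e_i$. Use the result as the
rotator at $e_i$ in $L(v_i)$, and its reverse in $L(v_{i-1})$. By $(*)$, these
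rotation systems are planar.

{\bf Case 2:} all edges of $K$ have degree three. The two rotators at such an
edge are equal or reverse; call the edge \emph{red} if they are equal. Every
cycle of $K$ has a linkage, since its link graphs satisfy (R1) or (R2). Follow
a rotator around the cycle as in the proof of Lemma~\ref{twisted}. Each red
edge contributes one reversal. If their number were odd, the monodromy would
reverse a cyclic orientation of three elements. It would then have orbits of
sizes one and two, and the cycle would be twisted. So every cycle of $K$ has an
even number of red edges, which means that the red edges form a (possibly
empty) cut of $K$. Reverse the rotation systems at all vertices on one side of
this cut. Then no edge is red.
\end{proof}

\section{Stretching}\label{sec:stretch}

In this section we express the stretching operations of \cite{V} through two
elementary moves, and use them to remove the chords of twisted cycles.

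Two 2-complexes are \emph{equivalent} if both or neither of them have a planar
rotation system. Subdividing edges and faces subdivides the old link graphs,
and the new link graphs are parallel graphs. So, by $(*)$, a subdivision of $C$
is equivalent to $C$. A subdivision also leaves monodromies unchanged, so
twisted cycles stay twisted.

\subsection{The operation of pulling out}

Let $e=vw$ be an edge of $C$ that is not a loop. The 2-complex $C/e$ arises by
identifying $v$ with $w$ and removing $e$ from the graph and from all faces.
The edge $e$ is \emph{reversible} if $C/e$ is equivalent to $C$.

\begin{lem}\label{contract}
If $L(v)-e$ and $L(w)-e$ are both connected, or are both forests, then $e$ is
reversible.
\end{lem}

\begin{proof}
The link graph $G$ at the new vertex of $C/e$ consists of $A=L(v)-e$ and
$B=L(w)-e$, with one $A$--$B$ edge for each face at $e$. Given a planar
rotation system of $C$, draw $L(v)$ and $L(w)$ accordingly on two spheres.
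Their connected sum at $e$ carries a drawing of $G$, and this gives a planar
rotation system of $C/e$.

Conversely, take a planar rotation system of $C/e$. If $A$ and $B$ are forests,
add new edges to $A$ for as long as it stays a forest and the rotation system
of $G$ extends to a planar one. We claim that $A$ becomes a tree. By
maximality, it lies in one component of $G$. Let $T$ be a component of $B$. Two
edges from $T$ to $A$ that are consecutive around the tree $T$ lie on a common
region. By maximality again, they end in the same component of $A$. So all
edges from $T$ to $A$ end in the same component, and the claim follows.

In both cases we now have a drawing in which $A$ is connected and $B$ lies in a
single region of $A$. The boundary of a thin neighbourhood of $A$ meets this
region in a simple closed curve. The curve separates $A$ from $B$ and crosses
each $A$--$B$ edge once. Delete the added edges, and shrink one side of the
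curve or the other to a point. We get drawings of $L(v)$ and $L(w)$ with
reverse rotators at $e$ and the given rotators elsewhere.
\end{proof}

Let $X$ be a set of vertices of $L(v)$. To \emph{pull out} $X$, add a vertex
$v_X$ and an edge $vv_X$, move the edge ends in $X$ from $v$ to $v_X$, and
insert $vv_X$ into each face that, as an edge of $L(v)$, has exactly one end in
$X$. Contracting $vv_X$ undoes this. So by Lemma~\ref{contract}, pulling out
gives an equivalent 2-complex whenever $X$ and its complement are connected in
$L(v)$.

\subsection{The operation of doubling edges}

Let $I$ be a set of faces at an edge $e$. To \emph{double $e$ along $I$}, add an
edge $e'$ parallel to $e$, replace $e$ by $e'$ in the faces in $I$, and add a
face of size two bounded by $e$ and $e'$. The inverse operation is
\emph{contracting} this face.

\begin{lem}\label{double}
Contracting a face of size two preserves the existence of a planar rotation
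system. Doubling $e$ along $I$ gives an equivalent 2-complex if, for some end
$v$ of $e$, the set $I$ is an interval of the rotator at $e$ in every planar
rotation system of $L(v)$.
\end{lem}

\begin{proof}
Contracting the face contracts an edge in the link graph at either end. This
preserves planarity, and the merged rotators are reverse to each other.
Doubling splits the vertex $e$ of either link graph into two adjacent vertices,
one of which takes over the edges in $I$. In a planar rotation system of the
2-complex, $I$ is an interval at one end of $e$, and hence at both. So both
splits can be made in the plane, and the new rotators are reverse in pairs.
\end{proof}

\begin{obs}\label{interval}
Let $a$ be a vertex of a loopless graph $G$. Let $X$ and $Y$ be disjoint
connected subgraphs of $G-a$ that together contain all neighbours of $a$. Then
the edges from $a$ to $X$ form an interval at $a$ in every planar rotation
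system of $G$.
\end{obs}

\begin{proof}
Otherwise two edges to $X$ alternate with two edges to $Y$. They extend to two
cycles that meet only in $a$ and cross there.
\end{proof}

\subsection{The five stretching operations}

A \emph{2-separator} of a 2-connected graph $L$ is a pair $\{a,b\}$ such that
$L-a-b$ is disconnected. It has one \emph{bridge} for each component $X$ of
$L-a-b$, formed by the edges with an end in $X$. The edge $ab$, if present, is
a further bridge.

A \emph{stretching} of a simplicial complex is a simplicial complex obtained
from it by a sequence of the following operations.
\begin{itemize}
\item[(S1)] \emph{Stretching a branch.} Let $L(v)$ be connected, with a
cutvertex $e$, and let $X$ be a component of $L(v)-e$. Pull out $X$, and divide
each face of size four that arises by its diagonal at $v$.
\item[(S2)] \emph{Stretching a 2-separator.} Let $L(v)$ be 2-connected, with a
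2-separator $\{a,b\}$. For each component $X$ of $L(v)-a-b$ in turn, double $a$
along the faces that join it to $X$, do the same with $b$, and pull out $X$
together with the two new edges. Call the new vertex $v_X$.
\item[(S3)] \emph{Stretching an edge.} Let $f_1$ and $f_2$ be adjacent in the
rotator at $e$ in every planar rotation system of $L(v)$. Double $e$ along
$\{f_1,f_2\}$. Subdivide the new face barycentrically, and cut each old face at
its two edges into two triangles accordingly.
\item[(S4)] \emph{Contracting a reversible edge} that is not a loop. The
triangles at this edge are contracted to edges.
\item[(S5)] \emph{Splitting a vertex} $v$ into one vertex for each component of
$L(v)$.
\end{itemize}

\begin{rem}
These are the operations of \cite[Section 5.3]{V}; the triangles added in (S2)
form the complex called $\Delta_n^+$ there. We have made two details explicit.
The subdivision in (S3) is specified in \cite{V} by a figure, and we take it to
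be barycentric. In \cite[Section 5.4]{V} the outcome of (S4) is treated as a
simplicial complex, so we contract the faces of size two that arise.
\end{rem}

The outcome of (S4) at $e=vw$ is simplicial provided that every common
neighbour of $v$ and $w$ spans a face with $e$, and no two common neighbours
span a face with $v$. We use (S4) only in this situation.

\begin{lem}\label{preserve}
All five operations preserve the existence of a planar rotation system, and
{\rm(S1)}, {\rm(S2)}, {\rm(S3)} and {\rm(S5)} give equivalent complexes.
\end{lem}

\begin{proof}
Each set pulled out in (S1) or (S2) is connected and has a connected
complement. The doublings in (S3) satisfy the hypothesis of Lemma~\ref{double}
by definition. Those in (S2) do so by Observation~\ref{interval}: when doubling
$a$, take for $Y$ the union of the other bridges without $a$, and likewise for
$b$. For (S4) use reversibility and Lemma~\ref{double}. The claim about (S5) is
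clear.
\end{proof}

The following can be read off from the definitions.

\begin{obs}\label{effects}
The operations {\rm(S1)}--{\rm(S3)} take simplicial complexes to simplicial
complexes. Edges not mentioned below keep their degrees.
\begin{enumerate}
\item In {\rm(S1)}, the diagonals have degree two and $vv_X$ has smaller degree
than $e$, whose degree does not change. The graph $L(v_X)$ is a copy of the old
branch $L(v)[X+e]$. In $L(v)$, the component $X$ is replaced by a star with
centre $vv_X$, whose leaves are the diagonals. The link graph at the other end
of $e$ is unchanged, and the remaining ones are at most subdivided.
\item In {\rm(S2)}, let $k$ be the number of bridges. Then $L(v)$ becomes a
parallel graph with $k$ paths between $a$ and $b$. The graph $L(v_X)$ is a copy
of the bridge of $X$ with an $a$--$b$ path of length two added, whose middle
vertex is $vv_X$.

Let $a$ have degree $d$, let $w$ be its other end, and let it send $d_X$ edges
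to $X$. Then $a$ is replaced by edges at $w$ of degrees $k$ and $d_X+1$. Since
\[ (k-2)+\sum\nolimits_X (d_X-1)=d-2, \]
either these all have degree less than $d$, or one has degree $d$ and the rest
have degree two. If $k=d$, then $L(w)$ is merely subdivided. The same holds
for $b$.
\item In {\rm(S3)}, an edge of degree $d$ is replaced by edges of degrees $2$,
$3$ and $d-1$.\qed
\end{enumerate}
\end{obs}

\subsection{Stretching near a twisted cycle}

\begin{lem}\label{chords}
A reduced simplicial complex $C$ with a twisted cycle $o$ has a stretching with
a subcomplex in $\Tcal$.
\end{lem}

\begin{proof}
Any edge of degree two or three can be stretched by (S3), as any two of its
faces are adjacent in every rotator. For degree three, the result is a
subdivision of the complex in which the edge has received a midpoint. For
degree two the same is true, except that an extra disc, a \emph{fin}, is
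attached along the subdivided edge. In both cases every new edge has a new end.

The link graphs on $o$ satisfy (R1) or (R2), so the chords of $o$ have degree
two or three. If $o$ bounds no face, we stretch all its chords, discard the
fins, and apply Lemma~\ref{torus}.

Now suppose that $o$ is a triangle that bounds a face. It suffices to subdivide
one of its edges $vw$ by stretching, where we may also subdivide faces and add
fins. Indeed, $o$ then becomes a 4-cycle, whose only possible chord will have
degree two, and we finish as before. If $vw$ has degree three, we apply (S3) to
it.

Otherwise the link graphs on $o$ are parallel. We move a fin onto $vw$, so that
(S1) becomes applicable. Take a face $vwu$ with $u\notin o$. Stretch the edge
$wu$, which has degree two, and let $m$ be its midpoint. Then stretch $vm$,
whose faces are $vmw$ and $vmu$, and let $n$ be its midpoint. The only common
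neighbours of $n$ and $w$ are $v$ and $m$. Both span faces with $nw$, and they
are not adjacent. So contracting $nw$ and its two faces gives a simplicial
complex. Apart from the two fins, this is $C$ with the face at $wu$ other than
$vwu$ divided into three triangles around $m$. By Lemma~\ref{twisted} there is
thus no planar rotation system before or after the contraction. With
Lemma~\ref{double} it follows that $nw$ is reversible, so the contraction is an
instance of (S4).

Now $L(v)$ is the old parallel graph with a path attached at $vw$, which comes
from the second fin. Apply (S1) at the cutvertex $vw$ to the rest $X$ of the
parallel graph. Outside the fins this subdivides $vw$: the vertex $v_X$ takes
the place of $v$, and $v$ becomes the midpoint.
\end{proof}

\section{Decreasing degrees}\label{sec:degrees}

In this section we prove the following, and then deduce the theorems of the
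Introduction.

\begin{thm}\label{reduction}
Every simplicial complex without a planar rotation system has a stretching
without a planar rotation system that is reduced or has a non-planar link
graph.
\end{thm}

For $d\geq3$, let $s_d(C)$ be the list of those edge degrees of $C$ that are at
least $d$, with multiplicities and in non-increasing order. We compare such
lists lexicographically, a proper initial segment being smaller; this is a
well-order. If $s_d(C')<s_d(C)$ for some $d$, then $s_3(C')<s_3(C)$. By
Observation~\ref{effects}, the operation (S2) never increases $s_d$, and (S1)
leaves $s_d$ unchanged if its cutvertex has degree at most $d$. Splitting
vertices changes no degrees.

\subsection{Large degrees in 2-connected link graphs}

\begin{lem}\label{regions}
Let $L$ be a planar 2-connected link graph of a simplicial complex, and let $e$
be a vertex of $L$ of degree $d\geq4$. Then $e$ lies in a 2-separator with $d$
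bridges, or an application of {\rm(S2)} or {\rm(S3)} decreases $s_d$.
\end{lem}

\begin{proof}
Draw $L$ in the sphere, and let $f_1,\dots,f_d$ be the edges at $e$ in cyclic
order. The region $R_i$ between $f_i$ and $f_{i+1}$ is bounded by a cycle.
Deleting $e$ from this cycle leaves a path $P_i$, which joins the other ends of
$f_i$ and $f_{i+1}$.

{\bf Case 1:} $P_1$ is disjoint from $P_3\cup\dots\cup P_{d-1}$. By
Observation~\ref{interval}, applied to these two subgraphs, $f_1$ and $f_2$ are
adjacent at $e$ in every planar rotation system. So (S3) applies, and it
replaces $e$ by edges of degree less than $d$.

{\bf Case 2:} $P_1$ shares a vertex $x$ with some $P_j$, where
$3\leq j\leq d-1$. A simple closed curve through $e$, $R_1$, $x$ and $R_j$
meets $L$ only in $e$ and $x$. Each of its sides contains at least two of the
edges $f_i$, at most one of which ends in $x$. So $\{e,x\}$ is a 2-separator,
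and $e$ sends at most $d-2$ edges to each component of $L-e-x$. There are at
most $d$ bridges, as each contains an edge at $e$. If there are fewer, then
(S2) replaces $e$ by edges of degree less than $d$, and so decreases $s_d$.
\end{proof}

\subsection{Optimal stretchings}

\begin{proof}[Proof of Theorem~\ref{reduction}]
Let $\Scal$ be the class of those stretchings of the given complex that have no
planar rotation system. It contains the complex itself, and is closed under
(S1), (S2), (S3) and (S5) by Lemma~\ref{preserve}. We may assume that all link
graphs of all members of $\Scal$ are planar.

A vertex is \emph{singular} if its link graph has a node. Call $C\in\Scal$
\emph{optimal} if $s_3(C)$ is minimum and, subject to this, $C$ has as many
singular vertices as possible. Optimal complexes exist, since the number of
singular vertices is at most twice the length of $s_3(C)$.

\begin{sublem}\label{cutvertices}
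In an optimal complex, every cutvertex of a link graph has degree at most
three.
\end{sublem}

\begin{proof}
Let $d$ be the largest degree of a cutvertex of any link graph, and suppose
that $d\geq4$. Let $e=vw$ be a cutvertex of $L(v)$ of degree $d$. We shall
remove $e$ by a sequence of operations none of which increases $s_d$. Split $v$
and $w$, so that the link graphs at both ends of $e$ are connected. First we
turn $L(w)-e$ into a forest.

{\bf Case 1:} $e$ is a cutvertex of $L(w)$. Apply (S1) once to each component
of $L(w)-e$. This replaces these components by stars.

{\bf Case 2:} $e$ is not a cutvertex of $L(w)$. As long as $L(w)$ has a
cutvertex $c$, apply (S1) to the component $X$ of $L(w)-c$ that contains $e$,
and rename $w_X$ as $w$. Each step replaces $L(w)$ by one of its branches,
whose cutvertices were cutvertices before. So $s_d$ does not change, and
eventually $L(w)$ is 2-connected. By Lemma~\ref{regions} and optimality, $e$
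now lies in a 2-separator of $L(w)$ with $d$ bridges. Apply (S2) to it. Then
$e$ still has degree $d$, and $L(w)-e$ is a star.

In both cases $L(v)$ has at most been subdivided, so $e$ is still a cutvertex
of it. Apply (S1) once to each component $X$ of $L(v)-e$. This makes $L(v)-e$ a
forest and does not change $L(w)$. By Lemma~\ref{contract}, the edge $e$ is now
reversible.

The faces at $v$ now come in pairs $vwu$ and $vuv_X$, where $vu$ is a diagonal
of degree two, and no $v_X$ is adjacent to $w$. So applying (S4) to $e$ gives a
simplicial complex. Contracting the faces of size two merges each $vu$ with
$wu$, and in the link graphs this only suppresses vertices of degree two. Hence
the result lies in $\Scal$, and the only change to $s_d$ is the loss of the
entry for $e$. This contradicts optimality.
\end{proof}

\begin{sublem}\label{twoconnected}
In some optimal complex, every link graph with at least two nodes is
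2-connected.
\end{sublem}

\begin{proof}
By Sublemma~\ref{cutvertices}, applying (S1) or (S5) to an optimal complex does
not change $s_3$. It does not lower the number of singular vertices either. So
the result is optimal, and the nodes of one link graph cannot have been
distributed over several.

Suppose that $L(v)$ has at least two nodes. Split $v$. As long as the link
graph $L$ containing these nodes has a cutvertex $c$, apply (S1) to a component
of $L-c$ that contains one of them. All the nodes then move to a smaller link
graph, so they end up in a 2-connected one. The link graphs left behind have no
nodes, and all others are at most subdivided. So we can treat the vertices $v$
one after another.
\end{proof}

We show that a complex as in Sublemma~\ref{twoconnected} is reduced. Let
$L=L(v)$ be one of its link graphs. If $L$ has a single node $e$, then each
component of $L-e$ sends at most two edges to $e$. So $e$ is a cutvertex, and
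it has degree three by Sublemma~\ref{cutvertices}. Thus link graphs with at
most one node satisfy (R3). We may therefore assume that $L$ is 2-connected and
not parallel, and have to verify (R2).

\begin{sublem}\label{twobridges}
Every 2-separator $\{a,b\}$ of $L$ has exactly two bridges, and one of them is
an $a$--$b$ path.
\end{sublem}

\begin{proof}
Apply (S2). This does not increase $s_3$, and the singular vertices other than
$v$ stay singular. By optimality, at most one of $v$ and the vertices $v_X$ is
singular afterwards. If $v_X$ is not singular, then $L(v_X)$ is a cycle, and so
the bridge of $X$ is an $a$--$b$ path. If there were three or more bridges,
then $v$ would be singular, all bridges would be paths, and $L$ would be
parallel. So there are two, and one of the two vertices $v_X$ is not singular.
\end{proof}

By Sublemma~\ref{twobridges}, Lemma~\ref{regions} and optimality, $L$ has
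maximum degree three. Hence edge-disjoint paths between two nodes $p$ and $q$
are internally disjoint. Suppose that there are no three such paths. By
Menger's theorem, only two edges leave some vertex set $P$ with $p\in P$ and
$q\notin P$. Let $a$ and $b$ be their ends in $P$. Since $L$ is simple and
2-connected and $p$ has degree three, we have $a\neq b$ and $P\neq\{a,b\}$. So
$\{a,b\}$ is a 2-separator, and its two bridges are $L[P]$ and a bridge
containing $q$. Neither is an $a$--$b$ path, as $p$ and $q$ have degree three.
This contradicts Sublemma~\ref{twobridges}, and (R2) follows.
\end{proof}

\subsection{Proofs of Theorem~\ref{main} and Theorem~\ref{sharp}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Take a stretching as in Theorem~\ref{reduction}. If it has a non-planar link
graph, then this graph contains a subdivision of $K_5$ or $K_{3,3}$ by
Kuratowski's theorem, and the corresponding faces form the cone over that
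subdivision. Otherwise the stretching is reduced, and it has a twisted cycle by
Theorem~\ref{reducedcase}. Now apply Lemma~\ref{chords}.
\end{proof}

A \emph{space minor} \cite{I} is obtained by deleting faces, contracting edges
that are not loops, contracting faces of size one or two (in the latter case
without loops), splitting vertices, and topologically deleting edges. The last
operation gives each face at the edge its own copy of that edge. We quote the
following.
\begin{itemize}
\item[(A)] A simply connected simplicial complex embeds topologically in
3-space if and only if it has a planar rotation system
\cite[Theorem 1.1]{II}. This rests on Perelman's theorem.
\item[(B)] Every space minor of a simplicial complex with a planar rotation
system has a planar rotation system \cite[Section 6]{I}.
\item[(C)] By its construction \cite[Section 6]{I}, the list $\Zcal$ contains
the cones over $K_5$ and $K_{3,3}$, and none of its members has a planar
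rotation system.
\end{itemize}
No other property of $\Zcal$ is needed, so the proof applies equally to the
list of that name in \cite{all}.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $C$ embeds. By (A), Lemma~\ref{preserve} and (B), every space
minor of a stretching of $C$ has a planar rotation system. So it is not in
$\Zcal$ by (C), and not in $\Tcal$ by Lemmas~\ref{twisted} and~\ref{torus}.

Suppose that $C$ does not embed. By (A) and Theorem~\ref{sharp}, deleting faces
from some stretching of $C$ leaves a member of $\Tcal$ or the cone over a
subdivision $H$ of $K_5$ or $K_{3,3}$. In the second case, take an edge $g$ of
$H$ at a vertex of degree two, if there is one. Contracting $g$ and then its
face gives the cone over $H/g$. Repeating this, we reach the cone over $K_5$ or
$K_{3,3}$, which lies in $\Zcal$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BFR} T.~Bl\"asius, S.~D.~Fink and I.~Rutter.
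Synchronized planarity with applications to constrained planarity problems.
\emph{ACM Trans. Algorithms} 19 (2023). arXiv:2007.15362.

\bibitem{I} J.~Carmesin.
Embedding simply connected 2-complexes in 3-space I. A Kuratowski-type
characterisation. arXiv:1709.04642.

\bibitem{II} J.~Carmesin.
Embedding simply connected 2-complexes in 3-space II. Rotation systems.
arXiv:1709.04643.

\bibitem{V} J.~Carmesin.
Embedding simply connected 2-complexes in 3-space V. A refined Kuratowski-type
characterisation. arXiv:1709.04659.

\bibitem{all} J.~Carmesin.
Embedding simply connected 2-complexes in 3-space. arXiv:2309.15504.

\bibitem{Diestel} R.~Diestel.
\emph{Graph Theory}, 5th edition. Springer, 2017.

\bibitem{FT} R.~Fulek and C.~D.~T\'oth.
Atomic embeddability, clustered planarity, and thickenability.
\emph{J. ACM} 69 (2022). arXiv:1907.13086.

\end{thebibliography}

\end{document}
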